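\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\av}{\langle}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Deltas}{\boldsymbol{\Delta}}
\newcommand{\KSO}{\mathcal{K}_{\mathrm{SO}}^N}
\newcommand{\PSDP}{\boldsymbol{\Pi}_{\mathrm{SDP}}^N}
\newcommand{\kC}{\kappa_{\mathrm{C}}}
\newcommand{\kZ}{\kappa_{\mathrm{OZF}}}
\newcommand{\kS}{\kappa_{\mathrm{st}}}
\newcommand{\kN}{\kappa_{\mathrm{Nyq}}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Unbounded conservatism of the OZF stability test]{Unbounded conservatism of the O'Shea-Zames-Falb stability test and an exact replacement}
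\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the O'Shea-Zames-Falb test can underestimate the stability margin of a Lur'e system with a slope-restricted nonlinearity by an arbitrarily large factor.
This happens for plants of order four, in discrete and in continuous time, and also for odd nonlinearities.
For plants of higher order the test can be essentially no better than the circle criterion while the true margin is essentially the Nyquist value.
We further prove that Kharitenko's full-block semidefinite test is necessary and sufficient once its horizon is allowed to grow, and we give an exact test in continuous time.
\end{abstract}

\maketitle

\section{Introduction}

The absolute stability problem asks when a linear plant remains stable in feedback with every static nonlinearity from a given class.
For the class of functions with $\phi(0)=0$ and
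\begin{align}
\label{eq:slope}
0\leq\frac{\phi(y_1)-\phi(y_2)}{y_1-y_2}\leq\kappa\quad\text{for all } y_1\neq y_2\,,
\end{align}
the standard tool is the multiplier test of O'Shea, Zames and Falb (OZF) \cite{oshea,zamesfalb,willems}, today usually formulated with integral quadratic constraints (IQCs) \cite{megretski}.
Its history is surveyed in \cite{survey}.
Carrasco conjectured that the test is also necessary, see \cite{survey} for continuous time and \cite{su} for discrete time.
Kharitenko and Scherer \cite{lifted} proved that it is necessary if vector-valued nonlinearities are admitted.

Recently Kharitenko \cite{source} refuted the discrete-time conjecture.
He introduced a test with copositive full-block multipliers and applied a semidefinite relaxation of it to a second-order plant whose OZF margin is about $1.8408$.
Stability was certified in rational arithmetic for $\kappa=2$ and numerically for $\kappa=2.1466$.
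Since that loop can be destabilized for $\kappa\geq2.1471$, the OZF test loses a factor of less than $1.17$ there.
This leaves three questions, which to our knowledge have remained open.
Does the conjecture fail in continuous time, and for odd nonlinearities?
Is the loss bounded, or is it unbounded as for the structured singular value \cite{treil}?
And is the new test itself conservative?

Here we answer all three.
In both time domains there are strictly proper plants of order four for which the ratio of the true margin to the OZF margin is arbitrarily large, even if the multipliers for odd nonlinearities and Popov terms are allowed (Theorem~\ref{thm:four}).
In continuous time the ratio is infinite for a strictly proper plant of order five (Corollary~\ref{cor:five}).
Both margins lie between the circle bound and the Nyquist value, and we show that they can be arbitrarily close to opposite ends of this interval, whatever its length (Theorem~\ref{thm:extremal}).
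Finally, the semidefinite test of \cite{source} is exact (Theorem~\ref{thm:exact}), and so is a continuous-time counterpart (Theorem~\ref{thm:exactCT}).
No proof relies on computer calculations.

Our plants are sums of lightly damped modes, like Fitts' counterexamples to the Kalman conjecture \cite{fitts}.
We exclude multipliers by the duality method of \cite{jonsson,zhang,harmonics} and prove stability by first-order averaging \cite{averaging}.
The new observation is that a resonance between the modes can restrict the phase of every OZF multiplier severely and yet be almost useless to a scalar nonlinearity.

\section{Notation and Definitions}

\subsection{Notation}
A \emph{plant} is a stable, strictly proper SISO system $G$ with a real realization $(A,B,C)$ in which $A$ is Hurwitz (continuous time) or Schur (discrete time).
We write $\widehat G(\omega)$ for $G(i\omega)$ or $G(e^{i\omega})$, and $x^+$ for $\dot x(t)$ or $x_{t+1}$.
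In discrete time, integrals over time are read as sums.
For $0<\kappa<\infty$ let $\Deltas(0,\kappa)$ be the set of functions with $\phi(0)=0$ and \eqref{eq:slope}.
The mean of a $2\pi$-periodic function $f$ is $\av{f}$.
The letter $c$ denotes positive constants that never depend on $\phi$.

As in \cite{lifted,source} we use positive feedback,
\begin{align}
\label{eq:loop}
y=Gu+d\,,\qquad u=\phi(y)\,.
\end{align}
The loop is \emph{robustly stable for $\kappa$} if its $L^2$-gain from $d$ to $u$ is bounded uniformly over $\phi\in\Deltas(0,\kappa)$.
A disturbance at the plant input can be absorbed into $d$.
The following lemma shows that other common definitions agree with this one.
Its proof, a standard compactness argument, is in Appendix~\ref{app:notions}.

\begin{lemma}
\label{lem:notions}
The following are equivalent.
\begin{enumerate}
\item[(a)] The loop is robustly stable for $\kappa$.
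\item[(b)] For each $\phi\in\Deltas(0,\kappa)$, $d\in L^2$ implies $u\in L^2$.
\item[(c)] For each $\phi\in\Deltas(0,\kappa)$, all solutions of $x^+=Ax+B\phi(Cx)$ tend to $0$.
\item[(d)] There are $c,\alpha>0$ such that for all $\phi\in\Deltas(0,\kappa)$ the solutions of $x^+=Ax+B\phi(Cx)+w$ satisfy
\[
|x(t)|\leq ce^{-\alpha t}|x(0)|+c\int_0^te^{-\alpha(t-\tau)}|w(\tau)|\,d\tau\,.
\]
\end{enumerate}
\end{lemma}

\subsection{OZF stability test}
A \emph{multiplier} is a function
\begin{align}
\label{eq:multiplier}
M(\omega)=\mu_0+i\mu_1\omega-\int e^{-i\omega\tau}\,d\mu(\tau)\,,
\end{align}
where $\mu_0,\mu_1\in\R$ and $\mu$ is a real measure of total variation at most $\mu_0$.
In discrete time $\mu_1=0$ and $\mu$ is supported on $\mathbb{Z}$.
The OZF test at $\kappa$ asks for a multiplier with
\begin{align}
\label{eq:ozf}
\Re\bigl[M(\omega)\bigl(\widehat G(\omega)-1/\kappa\bigr)\bigr]<0\quad\text{for all }\omega\in\R\,.
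\end{align}
This is deliberately generous.
The classical theorem requires \eqref{eq:ozf} to hold uniformly, and requires $\mu\geq0$ unless $\phi$ is odd.
The time-varying multipliers appearing in \cite{source} give nothing more than time-invariant ones \cite{superfluous,su}.

Let $\kZ$ be the supremum of all $\kappa$ for which \eqref{eq:ozf} is feasible, and let the circle bound $\kC$ be the same supremum with $M=1$.
Let $\kS$ be the supremum of all $\kappa$ for which the loop is robustly stable.
The Nyquist value $\kN$ is the supremum of all $\kappa$ for which every constant gain in $[0,\kappa]$ is stabilizing.
Clearly $\kC\leq\kZ$ and $\kS\leq\kN$.

\section{O'Shea-Zames-Falb multipliers for lightly damped plants}

\subsection{Frequency lists}
A \emph{frequency list} is a tuple $\Lambda=(\omega_1,\ldots,\omega_r)$ of distinct positive integers with $r$ even.
Put $s_k=(-1)^{k-1}$, so that $\sum_ks_k=0$.
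For $\eta>0$ we call $\Lambda$ \emph{$\eta$-balanced} if, for both choices of the sign,
\begin{align}
\label{eq:balanced}
\Bigl|\sum_k s_k\frac{\sin\omega_k\tau}{\omega_k}\Bigr|\leq\eta\sum_k\frac{1\pm\cos\omega_k\tau}{\omega_k}\quad\text{for all }\tau\in\R\,.
\end{align}
For $a\in\mathbb{C}^r$ let
\[
p_a(t)=2\sum_k\Re(a_ke^{i\omega_kt})\,,\qquad q_a(t)=2\sum_ks_k\Im(a_ke^{i\omega_kt})\,.
\]
Then $\av{p_a^2}=2|a|^2$ and $\av{q_a}=\av{p_aq_a}=0$.
Let $\delta(\Lambda)$ be the smallest number such that
\begin{align}
\label{eq:delta}
|\av{\phi(p_a)\,q_a}|\leq\delta(\Lambda)\av{p_a^2}\quad\text{for all $a$ and all $1$-Lipschitz }\phi\,.
\end{align}
We will see that $\eta$ governs the OZF test, whereas $\delta(\Lambda)$ governs stability.

Put $h=1$ in continuous time.
In discrete time put $h=2\pi/P$ with an integer $P>2\max_k\omega_k$.
The first lemma is an instance of the duality bounds in \cite{jonsson,zhang,harmonics}.

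\begin{lemma}
\label{lem:dual}
Let $\Lambda$ be $\eta$-balanced and $g_k=\widehat G(h\omega_k)-1/\kappa$. If
\begin{align}
\label{eq:obstruction}
\Re g_k>\eta\,s_k\Im g_k>0\quad\text{for all }k\,,
\end{align}
then $\kZ\leq\kappa$.
\end{lemma}

\begin{proof}
Consider the real-linear functional
\[
\mathcal F(M)=\sum_k\frac{\Re[M(h\omega_k)g_k]}{\omega_ks_k\Im g_k}\,,
\]
whose denominators are positive.
We have $\mathcal F(1)>0$ and $\mathcal F(i\omega)=-h\sum_ks_k=0$.
By \eqref{eq:obstruction} and \eqref{eq:balanced},
\[
\mathcal F(1\pm e^{-i\omega\tau})\geq\sum_k\frac{\eta(1\pm\cos\omega_kh\tau)\pm s_k\sin\omega_kh\tau}{\omega_k}\geq0\,.
\]
Splitting $\mu$ into its positive and negative parts gives $\mathcal F(M)\geq0$ for every multiplier, which is incompatible with \eqref{eq:ozf}.
Condition \eqref{eq:obstruction} persists when $\kappa$ increases.
\end{proof}

Given $\rho\geq0$, $\nu\in\R$ and $\eps>0$, let $G_\eps$ be the system with state $x\in\mathbb{C}^r\cong\R^{2r}$, output $2\Re\sum_kx_k$ and dynamics
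\begin{align*}
\dot x_k&=i\omega_kx_k+\eps\bigl[-(1+is_k\nu)x_k+(\rho+is_k)u\bigr]&&\text{(continuous time),}\\
x_k^+&=e^{ih\omega_k}\bigl(x_k+\eps\bigl[-(1+is_k\nu)x_k+(\rho+is_k)u\bigr]\bigr)&&\text{(discrete time).}
\end{align*}
For small $\eps$ this is a plant of order $2r$.

\begin{lemma}
\label{lem:averaging}
Let $\kappa(\rho+\delta(\Lambda))<1$, and in discrete time fix $P$ sufficiently large.
Then $G_\eps$ is robustly stable for $\kappa$ for all small $\eps$.
Moreover, as $\eps\to0$,
\begin{align}
\label{eq:limit}
\widehat G_\eps(h\omega_k)\to\frac{(\rho+\nu)+is_k(1-\rho\nu)}{1+\nu^2}\,,
\end{align}
and
\[
\liminf\kC\geq\frac{2}{\rho+\sqrt{1+\rho^2}}\,,\qquad\limsup\kN\leq\frac1\rho\,.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be $\kappa$-Lipschitz with $\phi(0)=0$.
Substituting $x_k(t)=a_k(t)e^{ih\omega_kt}$ turns the unforced loop into $\dot a=\eps F(t,a)$ or $a^+=a+\eps F(ht,a)$, where
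\[
F_k(t,a)=-(1+is_k\nu)a_k+(\rho+is_k)e^{-i\omega_kt}\phi(p_a(t))\,.
\]
The map $F$ is $2\pi$-periodic in $t$, vanishes at $a=0$, and is Lipschitz in $a$ uniformly in $t$ and $\phi$.
Let $T$ be $2\pi$ or $P$, respectively.
By Gronwall's inequality,
\[
a(T)=a(0)+\eps T\bar F(a(0))+O(\eps^2|a(0)|)\,,
\]
where $\bar F(a)$ is the mean of $F(\cdot,a)$ over $[0,2\pi]$ or over the points $0,h,\ldots,(P-1)h$.
Now
\[
\Re\bigl(a^*F(t,a)\bigr)=-|a|^2+\tfrac12\phi(p_a(t))\bigl(\rho p_a(t)+q_a(t)\bigr)\,.
\]
The mean of this function over $[0,2\pi]$ is at most $-\bigl(1-\kappa(\rho+\delta(\Lambda))\bigr)|a|^2$.
Its Lipschitz constant in $t$ is $O(|a|^2)$, so the discrete mean differs from the continuous one by $O(|a|^2/P)$.
Hence $|a(T)|^2\leq(1-c\eps)|a(0)|^2$ for large $P$ and small $\eps$.
By periodicity all solutions tend to zero, and Lemma~\ref{lem:notions} gives robust stability.

For a linear $\phi(y)=\kappa'y$ both means equal $(\kappa'\rho-1)|a|^2$.
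So the loop is unstable for small $\eps$ if $\kappa'\rho>1$, which bounds $\kN$.

Finally, $\widehat G_\eps(\omega)$ is the sum of the terms
\[
\frac{\rho+is_k}{1+is_k\nu+\lambda/\eps}\,,\qquad\lambda=i\theta\ \text{ or }\ \lambda=e^{i\theta}-1\,,\qquad\theta=\omega-h\omega_k\,,
\]
and of the same terms with $(s_k,\omega_k)$ replaced by $(-s_k,-\omega_k)$.
This gives \eqref{eq:limit}.
A term is $O(\eps^{1/3})$ unless $|\theta|\leq\eps^{2/3}$ (modulo $2\pi$ in discrete time).
This occurs for at most one term, and then $\lambda/\eps=i\theta/\eps+O(\eps^{1/3})$.
Thus $\widehat G_\eps(\omega)$ stays within $O(\eps^{1/3})$ of the two circles with diameters $[0,\rho\pm i]$.
On them the real part is at most $(\rho+\sqrt{1+\rho^2})/2$.
\end{proof}

\subsection{Counterexamples of order four}
For two large neighbouring frequencies, $1/\eta$ and $\delta$ decay at different rates.
The first assertion below is a case of the phase limitation at harmonics in \cite{harmonics}; we include a short proof.

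\begin{lemma}
\label{lem:two}
Let $m$ be odd, $l=m+2$ and $\gamma=\pi/(m+l)$.
Then $\Lambda=(m,l)$ is $\cot\gamma$-balanced and $\delta(\Lambda)<12\,m^{-4/3}$.
\end{lemma}

\begin{proof}
As $m$ and $l$ are odd, the shift $\tau\mapsto\tau+\pi$ exchanges the two signs in \eqref{eq:balanced}.
After multiplication by $ml\sin\gamma$, the inequality with the minus sign says that $f(\pm\tau)\leq(m+l)\cos\gamma$, where
\[
f(\tau)=l\cos(m\tau+\gamma)+m\cos(l\tau-\gamma)\,.
\]
At a maximum of $f$ we have $\sin(m\tau+\gamma)=-\sin(l\tau-\gamma)$.
One possibility is that the two angles differ by $\pi$ modulo $2\pi$, and then $f\leq l-m=2\leq(m+l)\cos\gamma$.
Otherwise their sum vanishes modulo $2\pi$.
Then $\tau\in2\gamma\mathbb{Z}$, so $m\tau+\gamma$ is an odd multiple of $\gamma$ and $f=(m+l)\cos(m\tau+\gamma)\leq(m+l)\cos\gamma$.

To estimate $\delta(\Lambda)$, write
\begin{align*}
p&=b_1\cos(mt+\alpha_1)+b_2\cos(lt+\alpha_2)\,,\\
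q&=b_1\sin(mt+\alpha_1)-b_2\sin(lt+\alpha_2)\,.
\end{align*}
By scaling and approximation we may assume that $b_1,b_2>0$, that $b_1^2+b_2^2=1$, and that $\phi=\Phi'$ is smooth with $|\phi'|\leq1$.
Expand $\Phi(b_1\cos\theta_1+b_2\cos\theta_2)$ in a double Fourier series.
Since $m$ and $l$ are coprime,
\begin{gather*}
\av{\Phi(p)}=c_0+2\sum_{k\geq1}c_k\cos k(l\alpha_1-m\alpha_2)\,,\\
c_k=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi\Phi(b_1\cos\theta_1+b_2\cos\theta_2)\cos(kl\theta_1)\cos(km\theta_2)\,d\theta_1\,d\theta_2\,.
\end{gather*}
Applying $\partial_{\alpha_2}-\partial_{\alpha_1}$ gives
\begin{align}
\label{eq:series}
|\av{\phi(p)q}|\leq2(m+l)\sum_{k\geq1}k|c_k|\,.
\end{align}
Define $f_{j,b}$ by $f_{j,b}(b\cos\theta)=\sin j\theta$ for $\theta\in[0,\pi]$, and by zero outside $[-b,b]$.
One integration by parts in each variable, followed by the substitutions $\xi_1=b_1\cos\theta_1$ and $\xi_2=b_2\cos\theta_2$, yields
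\[
c_k=\frac1{\pi^2k^2lm}\int_\R\phi'(\xi)\,(f_{kl,b_1}*f_{km,b_2})(\xi)\,d\xi\,.
\]
In terms of Bessel functions,
\[
\int_\R e^{i\lambda\xi}f_{j,b}(\xi)\,d\xi=b\int_0^\pi e^{i\lambda b\cos\theta}\sin j\theta\sin\theta\,d\theta=\frac{\pi b}2\,i^{j-1}(J_{j-1}+J_{j+1})(\lambda b)\,.
\]
Landau \cite{landau} proved that $|J_j(x)|\leq0.675\,j^{-1/3}$ for all $j>0$ and real $x$.
As $kl-1\geq km$, the Fourier transform of $f_{kl,b_1}$ is bounded by $0.675\,\pi b_1(km)^{-1/3}$.
Moreover $\norm{f_{km,b_2}}_2\leq\sqrt{2b_2}$, and the convolution is supported in an interval of length $2(b_1+b_2)$.
The Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\norm{f_{kl,b_1}*f_{km,b_2}}_1\leq0.675\,\pi(km)^{-1/3}\cdot2\sqrt{b_1b_2\cdot b_1(b_1+b_2)}\,.
\]
The last factor is at most $\sqrt3$, because $b_1b_2\leq1/2$ and $b_1(b_1+b_2)\leq3/2$.
Hence $|c_k|\leq\frac38(km)^{-1/3}/(k^2lm)$.
Inserting this into \eqref{eq:series} and using $\av{p^2}=1/2$, we obtain
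\[
\delta(\Lambda)\leq\frac32\cdot\frac{m+l}{ml}\,m^{-1/3}\sum_{k\geq1}k^{-4/3}<12\,m^{-4/3}\,.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:four}
For every odd $m\geq7$ there is, in each time domain, a plant of order four with
\[
\kZ\leq3m\qquad\text{and}\qquad\kS\geq\frac{m^{4/3}}{12}\,.
\]
In particular $\kS/\kZ$ is unbounded. In continuous time one can take
\begin{align}
\label{eq:plant}
G(s)=\frac{2\eps\Omega_2}{(s+\eps)^2+\Omega_2^2}-\frac{2\eps\Omega_1}{(s+\eps)^2+\Omega_1^2}\,,
\end{align}
where $\Omega_1=m-\eps\nu$, $\Omega_2=m+2+\eps\nu$, $\nu=\cot\frac{\pi}{4m+4}$, and $\eps>0$ is sufficiently small.
\end{theorem}

\begin{proof}
Take $G_\eps$ with $\Lambda=(m,m+2)$, $\rho=0$ and $\nu=\cot(\gamma/2)$.
In continuous time this is \eqref{eq:plant}.
The bound on $\kS$ follows from Lemmas~\ref{lem:averaging} and \ref{lem:two}.

The limit in \eqref{eq:limit} is $(\nu+is_k)/(1+\nu^2)$, and $\eta=\cot\gamma=(\nu^2-1)/(2\nu)$.
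So \eqref{eq:obstruction} holds for small $\eps$ as soon as
\[
\frac1\kappa<\frac{\nu-\eta}{1+\nu^2}=\frac1{2\nu}\,.
\]
Since $2\nu<8(m+1)/\pi<3m$, Lemma~\ref{lem:dual} applies with $\kappa=3m$.
\end{proof}

\begin{remark}
The class \eqref{eq:multiplier} contains the multipliers for odd nonlinearities, so the conjecture fails for odd nonlinearities too.
The proof of Lemma~\ref{lem:averaging} did not use monotonicity.
Hence the gap is also unbounded for the symmetric slope interval $[-\kappa,\kappa]$.
\end{remark}

A loop transformation followed by a fast first-order lag makes the gap infinite.

\begin{corollary}
\label{cor:five}
There is a continuous-time plant of order five with $\kZ<\infty$ and $\kS=\infty$.
\end{corollary}

\begin{proof}
Take $G$ from \eqref{eq:plant} with $m>72^3$.
It is robustly stable for $K=6m$.
Put
\[
H(s)=\frac{G(s)-1/K}{1+\vartheta s}\,,\qquad0<\vartheta<1\,.
\]
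As $\vartheta\to0$ we have $\widehat H(\omega_k)-1/K\to\widehat G(\omega_k)-1/(3m)$.
So $H$ satisfies \eqref{eq:obstruction} with $\kappa=K$ for small $\vartheta$, and $\kZ\leq K$.

Now let $\phi\in\Deltas(0,\kappa)$ with $\kappa$ arbitrary.
The constants below do not depend on $\kappa$.
The unforced loop with $H$ is
\[
\dot x=Ax+B\phi(y)\,,\qquad\vartheta\dot y=Cx-y-\phi(y)/K\,.
\]
The function $R=(\mathrm{id}+\phi/K)^{-1}$ belongs to $\Deltas(0,1)$, so $\tilde\phi=K(\mathrm{id}-R)\in\Deltas(0,K)$.
In the variables $\xi=x+\vartheta KBy$ and $e=y-R(C\xi)$ we find, almost everywhere,
\begin{align*}
\dot\xi&=A\xi+B\tilde\phi(C\xi)+w\,,\qquad w=-KBe-\vartheta K(A+KBC)By\,,\\
\vartheta\dot e&=\bigl[C\xi-y-\phi(y)/K\bigr]-\vartheta KCBy-\vartheta\tfrac{d}{dt}R(C\xi)\,.
\end{align*}
Here $|w|\leq c(|e|+\vartheta|\xi|)$, and $|y|+|\frac d{dt}R(C\xi)|\leq c(|e|+|\xi|)$.
The bracket equals $-e-\bigl(\phi(y)-\phi(y-e)\bigr)/K$.
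Monotonicity therefore gives $\vartheta e\dot e\leq-e^2/2+c\vartheta^2|\xi|^2$ for small $\vartheta$.
Integrating this, and applying Lemma~\ref{lem:notions}(d) to $G$, we obtain in $L^2[0,T]$ for every $T$
\[
\norm{e}\leq|e(0)|+c\vartheta\norm{\xi}\,,\qquad\norm{\xi}\leq c\bigl(|\xi(0)|+\norm{e}+\vartheta\norm{\xi}\bigr)\,.
\]
For small $\vartheta$, independent of $\phi$ and $\kappa$, it follows that $\xi,e\in L^2$.
Then $\phi(y)\in L^2$, the state of $H$ tends to zero, and Lemma~\ref{lem:notions} applies.
\end{proof}

\subsection{The largest possible gap}
With many frequencies, $\eta$ and $\delta$ can be made small simultaneously.
The first step of the next proof is in the spirit of Bussgang's theorem \cite{bussgang}, according to which a static nonlinearity driven by a Gaussian signal produces no phase shift.

\begin{lemma}
\label{lem:many}
For every $\eta\in(0,1)$ there is an $\eta$-balanced frequency list with $\delta(\Lambda)\leq\eta$.
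\end{lemma}

\begin{proof}
Call $\Lambda$ \emph{$R$-independent} if $\sum_kn_k\omega_k\neq0$ for all integer vectors with $0<\sum_k|n_k|\leq R$.

First we show that there is an $R\geq2$ such that all $R$-independent lists, of any length, satisfy $\delta(\Lambda)\leq\eta$.
Suppose not.
Then for each $R$ there are an $R$-independent list, associated functions $p_R,q_R$ with $\av{p_R^2}=1$, and a $1$-Lipschitz $\phi_R$ with $\phi_R(0)=0$ and $|\av{\phi_R(p_R)q_R}|>\eta$.

Regard $(p_R,q_R)$ as a random vector, with $t$ uniform on $[0,2\pi]$.
By $R$-independence, its mixed moments of degree at most $R$ do not change if the angles $\omega_kt+\arg a_k$ are replaced by independent uniform angles.
Reversing the signs of all these angles preserves $p_R$ and reverses $q_R$.
Thus $\av{p_R^jq_R}=0$ for $j<R$.
Further, for uniform $\theta$ the even moments of $\sqrt2\cos\theta$ are at most those of a standard Gaussian, and the odd ones vanish.
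Thus $\av{p_R^{2j}}$ and $\av{q_R^{2j}}$ are at most $(2j-1)!!$ for $2j\leq R$.

Along a subsequence, $(p_R,q_R)$ converges in law to some $(p,q)$ and $\phi_R$ converges locally uniformly to some $\phi$.
The moment bounds give uniform integrability.
So $|\E[\phi(p)q]|\geq\eta$, while $\E[p^jq]=0$ and $\E p^{2j}\leq(2j-1)!!$ for all $j$.
Summing the exponential series gives $\E[e^{i\lambda p}q]=0$ for all real $\lambda$.
Hence $\E[q\mid p]=0$, a contradiction.

Next fix this $R$, let $r$ be large and even, and put $L=r^{R+1}$.
Draw $\omega_1,\ldots,\omega_r$ independently and uniformly from $\{L+1,\ldots,2L\}$.
There are at most $(2r+1)^R$ relations to avoid, each of probability at most $1/L$.
So with probability tending to one the list is $R$-independent, and in particular its entries are distinct.

It remains to verify \eqref{eq:balanced}, for which it suffices to take $0\leq\tau\leq\pi$.
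If $\tau\leq\eta/(2L)$, then $\omega_k\tau\leq\eta<1$.
Using $\sum_ks_k=0$ we get
\[
\Bigl|\sum_ks_k\frac{\sin\omega_k\tau}{\omega_k}\Bigr|\leq\sum_k\frac{|\sin\omega_k\tau-\omega_k\tau|}{\omega_k}\leq\eta\sum_k\frac{(\omega_k\tau)^2}{6\omega_k}\leq\eta\sum_k\frac{1\pm\cos\omega_k\tau}{\omega_k}\,.
\]
For $\eta/(2L)\leq\tau\leq\pi$ and large $L$ we have
\[
|\E e^{i\omega_k\tau}|=\frac{|\sin(L\tau/2)|}{L\sin(\tau/2)}\leq1-\beta
\]
with $\beta>0$ depending only on $\eta$.
Indeed, the quotient is at most $1/2$ for $\tau\geq2\pi/L$, and for $\tau=\theta/L$ it tends to $\sin(\theta/2)/(\theta/2)$ uniformly in $\theta\in[\eta/2,2\pi]$.
Consider on this range
\[
f(\tau)=\frac Lr\sum_ks_k\frac{\sin\omega_k\tau}{\omega_k}\,,\qquad g_\pm(\tau)=\frac Lr\sum_k\frac{1\pm\cos\omega_k\tau}{\omega_k}\,.
\]
These functions are $L$-Lipschitz and are averages of $r$ independent terms bounded by $2$.
Also $\E f=0$ and $\E g_\pm\geq\beta/2$.
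Apply Hoeffding's inequality with deviation $\eta\beta/8$ on a grid of mesh $\eta\beta/(8L)$.
Outside an event of probability $O(Le^{-cr})$, where the constants depend only on $\eta$, we get $|f|\leq\eta\beta/4$ and $g_\pm\geq\beta/4$ on the whole range.
This probability tends to zero, and \eqref{eq:balanced} follows.
\end{proof}

\begin{theorem}
\label{thm:extremal}
For all $K>1$ and $\zeta>0$ there is, in each time domain, a plant with
\[
1-\zeta\leq\kC\leq\kZ\leq1+\zeta\qquad\text{and}\qquad K-\zeta\leq\kS\leq\kN\leq K+\zeta\,.
\]
\end{theorem}

\begin{proof}
Choose $\rho>0$ with $(\rho+\sqrt{1+\rho^2})/(2\rho)=K$ and put $\nu=\sqrt{1+\rho^2}-\rho$.
Then $2\nu K=1/\rho$, and the limit in \eqref{eq:limit} equals $1/(2\nu)+is_k/2$.
Take $\Lambda$ from Lemma~\ref{lem:many} with a small $\eta$.
Lemmas~\ref{lem:dual} and \ref{lem:averaging} show that, as $\eps\to0$, the margins of $G_\eps$ satisfy
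\begin{gather*}
2\nu-o(1)\leq\kC\leq\kZ\leq\frac{2\nu}{1-\eta\nu}+o(1)\,,\\
\frac1{\rho+2\eta}\leq\kS\leq\kN\leq\frac1\rho+o(1)\,.
\end{gather*}
The margins of $2\nu G_\eps$ are these numbers divided by $2\nu$.
This plant has the required properties if first $\eta$ and then $\eps$ is chosen small enough.
\end{proof}

\section{Exact stability tests}

In this section we show that full-block multipliers close the gap completely.
We recall the objects introduced in \cite{source}.
Let $\KSO$ be the set of $z=(v,u)\in\R^N\times\R^N$ with
\[
(v_j-v_k)(u_j-u_k)\geq0\quad\text{and}\quad v_ju_j\geq0\qquad\text{for all }0\leq j,k<N\,.
\]
By piecewise linear interpolation,
\begin{align}
\label{eq:interpolation}
z\in\KSO\iff\exists\,\phi\in\Deltas(0,\kappa)\ \ \forall j:\ u_j=\phi(v_j+u_j/\kappa)\,.
\end{align}
For a permutation $\sigma$ of $\{0,\ldots,N\}$, let $L_\sigma$ be the matrix that recovers $v\in\R^N$ from the $N$ gaps $v_{\sigma(k)}-v_{\sigma(k-1)}$, with the convention $v_N=0$.
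Put $K_\sigma=\operatorname{diag}(L_\sigma,L_\sigma)$.
Sorting shows that $\KSO=\bigcup_\sigma K_\sigma\R_+^{2N}$.

Let $\PSDP$ be the cone of symmetric matrices $\Pi$ such that every $K_\sigma^\top\Pi K_\sigma$ is the sum of a positive semidefinite and an entrywise nonnegative symmetric matrix.
This is the relaxation of copositivity used for the computations in \cite{source}.
Each $\Pi\in\PSDP$ satisfies $z^\top\Pi z\geq0$ on $\KSO$.

The relaxation turns out to be harmless, because the columns of its dual variables are themselves scalar input-output data.
Let $\mathcal Z_N$ be the closed cone of positive semidefinite $2N\times2N$ matrices all of whose columns lie in $\KSO$.

\begin{lemma}
\label{lem:columns}
If $\Pi$ is symmetric and $\tr(\Pi Z)\geq0$ for all $Z\in\mathcal Z_N$, then $\Pi\in\PSDP$.
\end{lemma}

\begin{proof}
The sum of the positive semidefinite and the nonnegative cone is closed and is the dual of their intersection \cite{copositive}.
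It therefore suffices to show that $Z=K_\sigma XK_\sigma^\top$ lies in $\mathcal Z_N$ whenever $X$ is positive semidefinite and entrywise nonnegative.
Each $v_j$ is plus or minus a sum of gaps, so the entries in any one row of $K_\sigma$ have a common sign.
Thus $XK_\sigma^\top e_k\in\pm\R_+^{2N}$, and $Ze_k\in\pm K_\sigma\R_+^{2N}\subseteq\KSO$.
\end{proof}

\subsection{Discrete time}
Let $(A,B,C)$ be minimal of order $n$, and put $v_t=Cx_t-u_t/\kappa$.
Extend the state by the previous $N-1$ samples and define
\begin{align*}
\chi_t&=(v_{t-1},\ldots,v_{t-N+1},u_{t-1},\ldots,u_{t-N+1},x_t)\,,\\
z_t&=(v_t,\ldots,v_{t-N+1},u_t,\ldots,u_{t-N+1})\,.
\end{align*}
This gives a linear system $\chi^+=\mathcal A\chi+\mathcal Bu$, $z=\mathcal C\chi+\mathcal Du$.
The relaxed form of the test \cite[Corollary 1]{source}, applied to $G-1/\kappa$, asks for $\Pi\in\PSDP$ and $\mathcal X\succeq0$ with
\begin{align}
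\label{eq:lmi}
(\chi^+)^\top\mathcal X\chi^+-\chi^\top\mathcal X\chi+z^\top\Pi z<0\quad\text{for all }(\chi,u)\neq0\,.
\end{align}
The normalization $\tr\mathcal X=1$ imposed there can be achieved by scaling.

\begin{theorem}
\label{thm:exact}
The loop is robustly stable for $\kappa$ if and only if \eqref{eq:lmi} has a solution $\Pi\in\PSDP$, $\mathcal X\succeq0$ for some $N$.
In that case it has one for all sufficiently large $N$.
\end{theorem}

\begin{proof}
Sufficiency is due to \cite{source}.
Along the unforced loop, with the stored samples initially zero, we have $z_t\in\KSO$.
Summing \eqref{eq:lmi} gives $\sum_t|\chi_t|^2<\infty$, and Lemma~\ref{lem:notions} applies.

For necessity we first construct $\Pi$.
Let $N>n$.
Let $\mathcal L\subseteq\R^{2N}$ be the subspace of all windows $z_{N-1}$ generated by the plant from an arbitrary $x_0$ and arbitrary inputs $u_0,\ldots,u_{N-1}$.
By observability there are matrices $S$ and $E$ with $Sz=x_0$ and $Ez=x_N$ on $\mathcal L$.
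We choose $E$ to involve only the $n$ most recent samples of $v$ and $u$, with coefficients independent of $N$.

By \eqref{eq:interpolation}, each $z\in\mathcal L\cap\KSO$ comes from a trajectory of the unforced loop.
Hence Lemma~\ref{lem:notions}(d) gives
\[
|v_j|,\,|u_j|\leq ce^{-\alpha j}|Sz|\,,\qquad0\leq j<N\,,
\]
with constants independent of $N$.
Let $Z\in\mathcal Z_N$ be nonzero with range in $\mathcal L$, and put $\Sigma=\tr(SZS^\top)$.
Let $k$ be the position of $v_j$ or $u_j$ in the window.
Applying the last estimate to the column $Ze_k$, and then the Cauchy--Schwarz inequality, we get
\[
Z_{kk}\leq ce^{-\alpha j}|SZe_k|\leq ce^{-\alpha j}\sqrt{\Sigma Z_{kk}}\,.
\]
So $Z_{kk}\leq c^2e^{-2\alpha j}\Sigma$.
It follows that $\Sigma>0$ and that, for all large $N$,
\[
\tr(EZE^\top)\leq2n\norm{E}^2c^2e^{-2\alpha(N-n)}\Sigma<\Sigma\,.
\]
Put $Q=S^\top S-E^\top E$ and let $R$ be the orthogonal projection onto $\mathcal L^\perp$.
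On the compact set $\{Z\in\mathcal Z_N\mid\tr Z=1\}$ we have $\tr(RZ)\geq0$.
Where equality holds, the range of $Z$ lies in $\mathcal L$ and thus $\tr(QZ)>0$.
Consequently, for large $\beta$ and small $\eps>0$,
\[
\Pi=Q+\beta R-\eps I
\]
satisfies $\tr(\Pi Z)\geq0$ on $\mathcal Z_N$.
By Lemma~\ref{lem:columns}, $\Pi\in\PSDP$.

It remains to construct $\mathcal X$.
Let $\mathcal V$ be the subspace of all extended states $\chi_{N-1}$ generated by the plant as above.
Since $N-1\geq n$, each $\chi\in\mathcal V$ determines $x_0,\ldots,x_{N-1}$ linearly.
Define $V(\chi)=\sum_{j<N}|x_j|^2$ on $\mathcal V$ and extend it to a positive semidefinite form on the whole space.
For $\chi\in\mathcal V$ and any $u$ we have $\chi^+\in\mathcal V$, $z\in\mathcal L$ and
\[
V(\chi^+)-V(\chi)+z^\top\Pi z=|x_N|^2-|x_0|^2+z^\top Qz-\eps|z|^2=-\eps|z|^2\,.
\]
This form is negative definite on $\mathcal V\times\R$, because $z$ determines $(\chi,u)$ there.

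Next, $\mathcal A\mathcal V\subseteq\mathcal V$, $\mathcal B\in\mathcal V$, and $\mathcal A^{N-1}$ maps every vector into $\mathcal V$.
So the finite sum $W(\chi)=\sum_{j\geq0}\operatorname{dist}(\mathcal A^j\chi,\mathcal V)^2$ satisfies
\[
W(\chi^+)-W(\chi)=-\operatorname{dist}(\chi,\mathcal V)^2\quad\text{for all }(\chi,u)\,.
\]
By Finsler's lemma, the matrix $\mathcal X\succeq0$ of the form $V+\beta'W$ satisfies \eqref{eq:lmi} for large $\beta'$.
\end{proof}

In particular, neither exact copositivity nor the terminal costs suggested in \cite{source} can certify additional plants once $N$ is free, although they may reduce the horizon that is needed.

\subsection{Continuous time}
Here we apply the same cone to samples taken with a step $h>0$, which is now a free parameter. Let
\[
\psi(\omega)=\begin{pmatrix}G(i\omega)-1/\kappa\\1\end{pmatrix}\otimes\bigl(1,e^{-ih\omega},\ldots,e^{-i(N-1)h\omega}\bigr)^\top\in\mathbb{C}^{2N}\,.
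\]

\begin{theorem}
\label{thm:exactCT}
The loop is robustly stable for $\kappa$ if and only if there are $N\in\mathbb{N}$, $\Pi\in\PSDP$ and $h,\beta,\eps>0$ such that
\begin{align}
\label{eq:fdi}
\psi(\omega)^*\Pi\psi(\omega)+\frac{\beta h\omega^2}{1+h\omega^2}\Bigl(\Re G(i\omega)-\frac1\kappa\Bigr)\leq-\eps\quad\text{for all }\omega\in\R\,.
\end{align}
\end{theorem}

\begin{proof}
Let $y\in L^2$, $u=\phi(y)$ and $v=y-u/\kappa$.
All sampled windows of $(v,u)$ lie in $\KSO$, so the first term in \eqref{eq:fdi} comes from a valid IQC.
So does the second, since
\[
\frac{h\omega^2}{1+h\omega^2}=\int_\R(1-\cos\omega\tau)\frac{e^{-|\tau|/\sqrt h}}{2\sqrt h}\,d\tau
\]
and $(u(t)-u(t-\tau))(v(t)-v(t-\tau))\geq0$.
For all $\lambda\in[0,1]$ the nonlinearity $\lambda\phi$ satisfies the same IQCs and gives a well-posed loop.
Under these hypotheses the strict inequality \eqref{eq:fdi} implies stability \cite[Theorem 1]{megretski}.
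Lemma~\ref{lem:notions} then gives robust stability.

Conversely, assume robust stability.
By Lemma~\ref{lem:notions}(d) there is a $T$ such that the unforced flow reduces $|x|$ by a factor of at least $4$ in any time $t\geq T$, for all $\phi$.
Consider the Euler discretization $x_{j+1}=x_j+h(Ax_j+Bu_j)$, with transfer function $G_h(z)=G((z-1)/h)$.
With $u_j=\phi(Cx_j)$ it differs from the flow by $O(h)|x_0|$ after $\lceil T/h\rceil$ steps, uniformly in $\phi$.
For small $h$ it therefore halves $|x|$ in that many steps.
In particular $G_h$ is stable.

Now let $y=G_hu+d$ and $u=\phi(y)$ with $x_0=0$.
The disturbance changes each step by at most $ch|d_j|$.
The discrete Gronwall inequality gives, with constants independent of $h$,
\begin{align}
\label{eq:kernel}
|u_j|\leq\kappa|d_j|+ch\sum_{k<j}e^{-\alpha h(j-k)}|d_k|=:\sum_{k\leq j}\gamma_{j-k}|d_k|\,.
\end{align}
Thus $\sum_k\gamma_k\leq\Gamma$ with $\Gamma$ independent of $h$.

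For a window $z$, with its samples numbered in increasing time, put $Uz=u$ and $Dz=v+u/\kappa-G_hu$, where $G_h$ starts at rest.
By \eqref{eq:interpolation}, the estimate \eqref{eq:kernel} holds with $d=Dz$ for all $z\in\KSO$.
Apply it to the column of $Z\in\mathcal Z_N$ that belongs to $u_j$.
As in the previous proof, the Cauchy--Schwarz inequality gives
\[
(UZU^\top)_{jj}^{1/2}\leq\sum_{k\leq j}\gamma_{j-k}(DZD^\top)_{kk}^{1/2}\,.
\]
By Young's inequality, $\tr(UZU^\top)\leq\Gamma^2\tr(DZD^\top)$.
So Lemma~\ref{lem:columns} yields
\[
\Pi=\frac1N\bigl(\Gamma^2D^\top D-U^\top U\bigr)\in\PSDP\,.
\]
For fixed $h$ the transients of $G_h$ decay geometrically.
Hence, uniformly in $\omega$ as $N\to\infty$,
\[
\psi(\omega)^*\Pi\psi(\omega)\to\Gamma^2e_h(\omega)^2-1\,,\qquad e_h(\omega)=|G(i\omega)-G_h(e^{ih\omega})|\,.
\]
Since $G$ is strictly proper and $|e^{ih\omega}-1|/h\geq2|\omega|/\pi$ for $|\omega|\leq\pi/h$, the supremum of $e_h$ over this range tends to zero with $h$.
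By periodicity, $e_h\leq c_0$ on $\R$ with $c_0$ independent of small $h$.

Put $\beta=4\kappa\Gamma^2c_0^2$ and choose $\Omega$ with $\Re G(i\omega)\leq1/(2\kappa)$ for $|\omega|\geq\Omega$.
For small $h$ the second term in \eqref{eq:fdi} is $O(h)$ on $|\omega|\leq\Omega$, negative on $|\omega|\geq\Omega$, and at most $-\Gamma^2c_0^2$ on $|\omega|\geq\pi/h$.
Choosing first $h$ small and then $N$ large gives \eqref{eq:fdi} with $\eps=1/2$.
\end{proof}

\section{Conclusion}

Carrasco's conjecture fails in both time domains and for odd nonlinearities, and it cannot be repaired by a constant factor, even for plants of order four.
In general the failure is as large as the circle criterion and the Nyquist value permit.
The conjecture becomes true when the OZF multipliers are supplemented by the cones $\PSDP$.

We have not determined the least order at which the ratio $\kS/\kZ$ is unbounded.
The exact tests involve $(N+1)!$ constraints, and \eqref{eq:fdi} is a frequency-domain inequality with delays, not a finite linear matrix inequality.
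It would be useful to find exact hierarchies of smaller size.

\begin{thebibliography}{99}

\bibitem{oshea} R. P. O'Shea, \emph{An improved frequency time domain stability criterion for autonomous continuous systems}, IEEE Trans. Automat. Control 12 (1967).

\bibitem{zamesfalb} G. Zames and P. L. Falb, \emph{Stability conditions for systems with monotone and slope-restricted nonlinearities}, SIAM J. Control 6 (1968).

\bibitem{willems} J. C. Willems and R. W. Brockett, \emph{Some new rearrangement inequalities having application in stability analysis}, IEEE Trans. Automat. Control 13 (1968).

\bibitem{megretski} A. Megretski and A. Rantzer, \emph{System analysis via integral quadratic constraints}, IEEE Trans. Automat. Control 42 (1997).

\bibitem{survey} J. Carrasco, M. C. Turner and W. P. Heath, \emph{Zames--Falb multipliers for absolute stability: From O'Shea's contribution to convex searches}, Eur. J. Control 28 (2016).

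\bibitem{su} L. Su, P. Seiler, J. Carrasco and S. Z. Khong, \emph{On the necessity and sufficiency of discrete-time O'Shea--Zames--Falb multipliers}, Automatica 150 (2023).

\bibitem{lifted} A. Kharitenko and C. W. Scherer, \emph{On the exactness of a stability test for Lur'e systems with slope-restricted nonlinearities}, arXiv:2210.14992.

\bibitem{source} A. Kharitenko, \emph{Existence of stable Lur'e systems for which the O'Shea-Zames-Falb stability test fails}, arXiv:2607.23599 (2026).

\bibitem{treil} S. Treil, \emph{The gap between the complex structured singular value $\mu$ and its upper bound is infinite}, preprint (1999).

\bibitem{fitts} R. E. Fitts, \emph{Two counterexamples to Aizerman's conjecture}, IEEE Trans. Automat. Control 11 (1966).

\bibitem{jonsson} U. J\"onsson and M.-C. Laiou, \emph{Stability analysis of systems with nonlinearities}, Proc. 35th IEEE Conf. Decision and Control (1996).

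\bibitem{zhang} J. Zhang, J. Carrasco and W. P. Heath, \emph{Duality bounds for discrete-time Zames-Falb multipliers}, arXiv:2008.11975.

\bibitem{harmonics} W. P. Heath, J. Carrasco and J. Zhang, \emph{Phase limitations of multipliers at harmonics}, arXiv:2109.00744.

\bibitem{averaging} J. A. Sanders, F. Verhulst and J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed., Springer, 2007.

\bibitem{superfluous} A. Kharitenko and C. W. Scherer, \emph{Time-varying Zames--Falb multipliers for LTI systems are superfluous}, Automatica 147 (2023).

\bibitem{landau} L. J. Landau, \emph{Bessel functions: monotonicity and bounds}, J. London Math. Soc. 61 (2000).

\bibitem{bussgang} J. J. Bussgang, \emph{Crosscorrelation functions of amplitude-distorted Gaussian signals}, Tech. Rep. 216, MIT Research Laboratory of Electronics (1952).

\bibitem{copositive} N. Shaked-Monderer and A. Berman, \emph{Copositive and Completely Positive Matrices}, World Scientific, 2021.

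\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:notions}}
\label{app:notions}

Clearly (a) implies (b).
An unforced solution solves \eqref{eq:loop} with $d$ equal to the free response of the plant, which lies in $L^2$.
Under (b) we get $u\in L^2$ and hence $x(t)\to0$, which is (c).

Assume (c).
The set $\Deltas(0,\kappa)$ is compact for locally uniform convergence, and solutions depend continuously on $(\phi,x(0))$.
For each such pair with $|x(0)|=1$ there is a time $t\geq1$ with $|x(t)|<1/2$.
By compactness these times can be chosen below a common bound $T_0$.
The class is invariant under $\phi\mapsto\phi(\lambda\,\cdot)/\lambda$, so every unforced solution halves its norm at some time in $[1,T_0]$.
In between, its growth is bounded by the Lipschitz constant.
Iterating gives uniform exponential decay.

Choose $T$ such that $|x(T)|\leq|x(0)|/2$ for all unforced solutions.
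By Gronwall's inequality, forced solutions satisfy
\[
|x(t+T)|\leq\tfrac12|x(t)|+c\int_t^{t+T}|w|\,,\qquad|x(t+\tau)|\leq c|x(t)|+c\int_t^{t+\tau}|w|
\]
for $0\leq\tau\leq T$.
Iterating these estimates gives (d).

Finally, apply (d) with $w=B\bigl(\phi(Cx+d)-\phi(Cx)\bigr)$, which satisfies $|w|\leq\kappa|B||d|$.
Young's inequality gives $\norm{x}\leq c\norm{d}$ and hence (a). \qed

\end{document}
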